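\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\title{On the posterior contraction and minimax adaptivity\\ of the Bayesian level set method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we study the Bayesian level set method, which recovers an unknown region by thresholding a Gaussian random field. We prove posterior contraction rates for the method with an exact threshold and a fixed Whittle--Mat\'ern prior, for nonlinear forward maps that are H\"older continuous and conditionally stable. For image recovery, quantitative photoacoustic tomography and planar X-ray tomography, the rates are minimax optimal up to logarithmic factors. They are also adaptive, although the prior is neither rescaled nor hierarchical: one prior, with reproducing kernel Hilbert space $H^\alpha$, is optimal for $C^\beta$ interfaces of arbitrary topology for all $1<\beta\le\alpha-\frac12$. In the first two problems it is optimal for Lipschitz and fractal interfaces as well. The proof combines a spatially graded approximation of the ground truth by elements of the reproducing kernel Hilbert space with a new local entropy bound for Gaussian excursion sets. We also obtain an algebraic rate for two-phase Darcy flow with a smooth interface.
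\end{abstract}

\section{Introduction}

In many inverse problems the unknown is a region, e.g., an inclusion in a tissue or a geological facies. The level set method \cite{Santosa} writes the region as $D_F=\{F>0\}$, which leaves its topology free. Iglesias, Lu and Stuart \cite{ILS} placed a Gaussian prior on $F$ and showed that the resulting posterior distribution is well posed. This Bayesian level set method and its hierarchical version \cite{DIS} are now standard tools for geometric inverse problems. It is natural to ask whether the posterior distribution concentrates at the true region as the number $N$ of observations grows, and whether it does so at the best possible rate.

For smooth coefficients in partial differential equations (PDEs), such questions are treated by the theory of Monard, Nickl and Paternain \cite{MNP}; see also \cite{GiordanoNickl,Nickl} and the recent extensions \cite{Jambhale,PSZ}. That theory uses a prior that is shrunk with $N$, and a ground truth in the reproducing kernel Hilbert space (RKHS) of the prior. Fan and Jin \cite{FanJin} relaxed the latter assumption. They replace a rough truth by an element of the RKHS and weigh the approximation error against the growth of its norm. These results need a smooth dependence of the coefficient on $F$, and they control complexity through a norm of $F$. Neither is available for level sets. The map $F\mapsto\one_{D_F}$ is discontinuous, and $D_{\tau F}=D_F$ for $\tau>0$, so a norm bound on $F$ says nothing about the complexity of $D_F$.

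The closest earlier work is that of Afkham, Knudsen, Rasmussen and Tarvainen \cite{AKRT}, who obtained consistency with algebraic rates for a modified method and applied it to quantitative photoacoustic tomography. There the threshold is replaced by a continuous ramp, the prior is rescaled with the noise level, the true level set function lies in the RKHS, and the rates are not shown to be optimal. The benchmark is classical: for a directly observed image with a $C^\beta$ edge in $\R^d$, the minimax rate for the volume of the symmetric difference is $N^{-\beta/(\beta+d-1)}$ \cite{KT,MT}. Li and Ghosal \cite{LiGhosal} and Syring and Martin \cite{SyringMartin} attained it, up to logarithms, with hierarchical priors on the boundary of a star-shaped region. To the best of our knowledge, no contraction rate is known for the exactly thresholded Gaussian prior, and no Gaussian level set prior has been shown to attain the minimax rate, even for direct observations.

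In this work, we resolve both questions for the Whittle--Mat\'ern prior. Theorem \ref{thm:rate} gives a contraction rate under H\"older continuity and conditional stability of the forward map. When the two exponents match, Theorem \ref{thm:minimax} shows that the rate is minimax up to logarithms, simultaneously over a range of interface regularities that reaches $\beta=\alpha-\frac12$, where $H^\alpha$ is the RKHS. Theorem \ref{thm:sat} shows that this endpoint is sharp for priors with $C^1$ sample paths. Theorem \ref{thm:ct} gives the adaptive minimax rate for X-ray tomography. For Darcy flow we obtain only an algebraic rate, which we do not claim to be optimal.

The proof has two ingredients. The first is the approximation argument of \cite{FanJin}, which goes back to van der Vaart and van Zanten \cite{vdVvZ}. We let the smoothing scale grow with the distance to the interface, which lowers the effective dimension from $d$ to $d-1$. We also optimize over the amplitude of the approximant, which takes over the role of the prior rescaling in \cite{FanJin}. The second ingredient is new. We show that, outside an event of exponentially small prior probability, the excursion sets near any given set have small local entropy. The covering uses polynomial edges on adaptive dyadic partitions, as in \cite{BS,Donoho,CWBB}. Its size is controlled by splitting independent local components off the field, a device familiar from the percolation of Gaussian fields \cite{DGRS}.

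Section \ref{sec:setting} introduces the model, the classes of regions and the prior. The main results are stated and discussed in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:appl} treats the three applications.

\section{Statistical setting}\label{sec:setting}

\subsection{Statistical model and measurement scheme}

Let $\cO\subset\R^d$, $d\ge2$, be a bounded domain. After a dilation and a translation, we assume $\cO\subset Q_0:=[0,1]^d$. The unknown is a Borel set $D\subset\cO$, and the loss is the Lebesgue measure $|D\sd D_0|$ of the symmetric difference. Let $(\mathcal X,\mu)$ be a probability space, and let the forward map $\cG$ assign to each $D$ a function $\cG(D)\in L^2(\mu)$. We observe $Z_N=(Y_i,X_i)_{i=1}^N$, with
\begin{equation}\label{eq:model}
Y_i=\cG(D)(X_i)+\sigma W_i,\quad i=1,\dots,N,
\end{equation}
where $X_i\sim\mu$ and $W_i\sim N(0,1)$ are all independent and $\sigma>0$ is known. The law of $Z_N$ is $P_D$, with expectation $\E_D$. We write $d_\cG(D,D')=\|\cG(D)-\cG(D')\|_{L^2(\mu)}$.

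\subsection{Parameter spaces}

\begin{definition}\label{def:class}
Let $\beta>0$ and $A\ge1$. The class $\cD_\beta(A)$ consists of the sets $D=S\cap\cO$, where $S\subset\R^d$ is a Borel set with the following property. Put $\Gamma=\partial S$ and $\varrho(x)=\min\{1,\operatorname{dist}(x,\Gamma)\}$.
\begin{itemize}
\item[\rm(i)] If $\beta\le1$, then $|\{x\in Q_0:\varrho(x)\le r\}|\le Ar^\beta$ for all $r>0$.
\item[\rm(ii)] If $\beta>1$, then $S=\{\phi>0\}$ for some $\phi$ with $\|\phi\|_{C^\beta(\R^d)}\le A$ and $|\phi|+|\nabla\phi|\ge A^{-1}$ on $\R^d$.
\end{itemize}
\end{definition}

Case (i) allows fractal interfaces of dimension $d-\beta$, and covers Lipschitz domains when $\beta=1$. In both cases $D$ may have several components and holes, and $\Gamma$ may meet $\partial\cO$. Throughout, we set
\begin{equation}\label{eq:a}
\beta_1=\min\{\beta,1\}\quad\mbox{and}\quad a=\frac{d-\beta_1}{\beta}.
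\end{equation}
By Lemma \ref{lem:geom} in the appendix, in both cases there holds
\begin{equation}\label{eq:tube}
|\{x\in Q_0:\varrho(x)\le r\}|\le Cr^{\beta_1},\quad r>0.
\end{equation}

\subsection{Bayesian framework: prior and posterior}

Fix $\alpha>\frac d2$. The prior $\Pi$ is the law on $C(Q_0)$ of the centered stationary Gaussian field $F$ with spectral density $c(c'+|\xi|^2)^{-\alpha}$, for fixed $c,c'>0$. Its RKHS $\cH$ is $H^\alpha(Q_0)$ with an equivalent norm, and its sample paths have H\"older regularity of every order below $\alpha-\frac d2$ \cite[Chapter 11]{GvdV}. We write
$$\nu=\alpha-\tfrac d2,\qquad \kappa=\tfrac d\nu,\qquad \bar\beta=\max\{1,\alpha-\tfrac12\}.$$
With $D_F=\{x\in\cO:F(x)>0\}$, the posterior distribution is
$$
\Pi(\mathcal A\mid Z_N)=\frac{\int_{\mathcal A}\exp\big(-\frac1{2\sigma^2}\sum_i[Y_i-\cG(D_F)(X_i)]^2\big)\d\Pi(F)}{\int\exp\big(-\frac1{2\sigma^2}\sum_i[Y_i-\cG(D_F)(X_i)]^2\big)\d\Pi(F)}.
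$$
Here we take a jointly measurable version of $(F,x)\mapsto\cG(D_F)(x)$, which exists under Condition \ref{cond:reg} below. The prior depends on neither $N$ nor $\beta$.

\section{Main results and discussions}\label{sec:main}

We assume that the data are generated by a fixed set $D_0$.

\begin{definition}\label{def:rate}
The posterior distribution contracts around $D_0$ at the rate $\delta_N$ if, for some $c>0$,
$$P_{D_0}\big(\Pi(F:|D_F\sd D_0|>\delta_N\mid Z_N)>e^{-N^c}\big)\to0\quad\mbox{as }N\to\infty.$$
\end{definition}

An algebraic rate $\delta_N$ is inherited by the estimator $\widehat D=\{x:\Pi(x\in D_F\mid Z_N)>\frac12\}$, because $|\widehat D\sd D_0|\le2\int|D_F\sd D_0|\d\Pi(F\mid Z_N)$. We use two conditions on the forward map. Both concern sets only, and not level set functions.

\begin{condition}\label{cond:reg}
There are $U,c_L>0$ and $\gamma\in(0,1]$ such that for all Borel sets $D,D'\subset\cO$,
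$$\|\cG(D)\|_{L^\infty(\mu)}\le U\quad\mbox{and}\quad d_\cG(D,D')\le c_L|D\sd D'|^\gamma.$$
\end{condition}

\begin{condition}\label{cond:stab}
There are $c_{\rm s}>0$, $\theta\ge\gamma$ and $q\ge0$ such that for all $R\ge1$ and $E\in\cD_1(R)$,
$$|E\sd D_0|^\theta\le c_{\rm s}R^q\,d_\cG(E,D_0).$$
\end{condition}

\subsection{Contraction rates for the level set prior}

\begin{theorem}\label{thm:rate}
Let $0<\beta\le\bar\beta$ and $D_0\in\cD_\beta(A)$, and let Conditions \ref{cond:reg} and \ref{cond:stab} hold. Put $\omega=\frac{a}{2\gamma+a}$, and suppose that
\begin{equation}\label{eq:adm}
q\kappa+(1+2q)\gamma\omega<\gamma,
\end{equation}
which is automatic if $q=0$. Then for some $c>0$, the posterior distribution contracts around $D_0$ at the rate $\delta_N=N^{-b}(\log N)^c$, where
\begin{equation}\label{eq:b}
b=\frac{\gamma-q\kappa-(1+2q)\gamma\omega}{2\theta(\gamma-q\kappa)+(1+2q)(\theta-\gamma)\kappa}>0.
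\end{equation}
The convergence is uniform over all $D_0\in\cD_\beta(A)$ that satisfy Condition \ref{cond:stab} with the same constants.
\end{theorem}

\subsection{Minimax adaptivity and saturation}

When $\theta=\gamma$ and $q=0$, the exponent \eqref{eq:b} does not depend on the prior, and it cannot be improved. Let
\begin{equation}\label{eq:eps}
\varepsilon_N=N^{-\frac1{2\gamma+a}}.
\end{equation}

\begin{theorem}\label{thm:minimax}
Let Condition \ref{cond:reg} hold, and let Condition \ref{cond:stab} hold with $\theta=\gamma$, $q=0$ and the same $c_{\rm s}$ for all $D_0$.
\begin{itemize}
\item[\rm(i)] For all $0<\beta\le\bar\beta$, $A\ge1$ and $c>\frac{2+\kappa}\gamma$, the posterior distribution contracts at the rate $\varepsilon_N(\log N)^c$, uniformly over $\cD_\beta(A)$.
\item[\rm(ii)] For every $\beta>0$ and all large $A$, there is $c'>0$ such that, with the infimum taken over all estimators,
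$$\liminf_{N\to\infty}\ \inf_{\widehat D}\sup_{D_0\in\cD_\beta(A)}P_{D_0}\big(|\widehat D\sd D_0|\ge c'\varepsilon_N\big)>0.$$
\end{itemize}
\end{theorem}

The hypotheses hold with $\gamma=\frac12$ for image recovery, where $\cG(D)=\one_D$ and $\mu$ is uniform on $\cO$. They also hold with $\gamma=\frac12$ for photoacoustic tomography, cf. Section \ref{ssec:pat}. In these cases
\begin{equation}\label{eq:half}
\varepsilon_N=N^{-\frac\beta d}\quad\mbox{for }\beta\le1,\qquad \varepsilon_N=N^{-\frac\beta{\beta+d-1}}\quad\mbox{for }\beta\ge1.
\end{equation}

\begin{remark}
In regression, a fixed Gaussian prior is optimal only when its regularity matches that of the truth \cite{Castillo}. Here the truth is represented equally well by $\tau\phi$ for every $\tau>0$, so the prior contains all of its own rescalings. For $\beta>1$, the proof uses the amplitude $\tau=t^{\nu-\beta}$, where $t$ is the resolution along the interface. This amplitude is small for rough interfaces and large for smooth ones.
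\end{remark}

The last result shows that the rate stops improving at $\beta=\alpha-\frac12$, even for a $C^\infty$ interface.

\begin{theorem}\label{thm:sat}
Let Condition \ref{cond:reg} hold, and let $\nu>1$ and $\beta=\alpha-\frac12$. If $D_0\in\cD_\beta(A)$ and $\Gamma\cap\cO\ne\emptyset$, then
$$\E_{D_0}\Pi\big(F:|D_F\sd D_0|\le\varepsilon_N(\log N)^{-3/a}\mid Z_N\big)\to0.$$
\end{theorem}

Thus, in the setting of Theorem \ref{thm:minimax} with $\nu>1$, the method is minimax over $\cD_\beta(A)$ up to logarithms if and only if $\beta\le\alpha-\frac12$.

\section{Proofs of Theorems \ref{thm:rate}, \ref{thm:minimax} and \ref{thm:sat}}\label{sec:proofs}

\subsection{Preliminary results}

Below, $C$ and $c$ denote generic positive constants. We first recall three facts on Gaussian measures: the Cameron--Martin bound \cite[Corollary 2.6.18]{GineNickl}, Royen's correlation inequality \cite{Royen}, \cite[Theorem B.1.2]{Nickl}, and Borell's inequality \cite[Theorem 2.6.12]{GineNickl}.

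\begin{lemma}\label{lem:gauss}
Let $\mathcal A,\mathcal B\subset C(Q_0)$ be closed, convex and symmetric.
\begin{itemize}
\item[\rm(a)] $\Pi(h+\mathcal A)\ge e^{-\|h\|_\cH^2/2}\,\Pi(\mathcal A)$ for all $h\in\cH$.
\item[\rm(b)] $\Pi(\mathcal A\cap\mathcal B)\ge\Pi(\mathcal A)\Pi(\mathcal B)$.
\item[\rm(c)] If $\Pi(\mathcal A)\ge\frac12$, then $\Pi(\mathcal A+\{h:\|h\|_\cH^2\le2n\})\ge1-e^{-n}$ for all $n>0$.
\end{itemize}
\end{lemma}

For bounded regression functions, $d_\cG$ is equivalent to the Hellinger distance, and $d_\cG^2$ controls the Kullback--Leibler divergence and variation \cite[Proposition 1.3.1]{Nickl}. The standard evidence and testing bounds \cite[Lemma 8.10 and Appendix D]{GvdV} therefore read as follows.

\begin{lemma}\label{lem:stat}
Let $\|\cG(D)\|_{L^\infty(\mu)}\le U$ for all $D$. There are $C_U,c_U>0$, depending only on $U$ and $\sigma$, with the following properties.
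\begin{itemize}
\item[\rm(a)] For $\xi>0$, with $P_{D_0}$-probability at least $1-C_U/(N\xi^2)$,
$$\int\frac{{\rm d}P_{D_F}}{{\rm d}P_{D_0}}\d\Pi(F)\ge e^{-C_UN\xi^2}\,\Pi\big(d_\cG(D_F,D_0)\le\xi\big).$$
\item[\rm(b)] For every set $E$ with $\xi:=d_\cG(E,D_0)>0$, there is a test $\Psi\in\{0,1\}$ such that $\E_{D_0}\Psi\le e^{-c_UN\xi^2}$, and $\E_D(1-\Psi)\le e^{-c_UN\xi^2}$ whenever $d_\cG(D,E)\le c_U\xi$.
\end{itemize}
\end{lemma}

If the integral in (a) is at least $e^{-n_0}$ on an event $\Omega_N$, then Fubini's theorem gives, for any test $\Psi$,
\begin{equation}\label{eq:fubini}
\E_{D_0}\big[\Pi(\mathcal A\mid Z_N)(1-\Psi)\one_{\Omega_N}\big]\le e^{n_0}\int_{\mathcal A}\E_{D_F}(1-\Psi)\d\Pi(F).
\end{equation}

Let $\cQ_j$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $\ell=2^{-j}$, called cubes of level $j$. Fix nodes in $[0,1)^d$ that are unisolvent for polynomials of degree at most $\lceil\alpha\rceil-1$. For $Q\in\cQ_j$, let $I_Q$ be polynomial interpolation at the rescaled nodes in $Q$, and put
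$$e_Q(F)=\ell^{-\nu}\|F-I_QF\|_{L^\infty(Q)}.$$

\begin{lemma}\label{lem:local}
There are constants $C_0$, $C_*$ and $C$, depending only on the prior, with the following properties.
\begin{itemize}
\item[\rm(a)] $\Pi(\|F\|_{L^\infty(Q)}\le C_0\ell^\nu)\ge e^{-C(1+j)}$ for all $Q\in\cQ_j$.
\item[\rm(b)] Call $Q\in\cQ_j$ \emph{rough} if $e_Q(F)>C_*\sqrt{1+j}+1$. For $n\ge1$, with prior probability at least $1-e^{-n}$, we have $\|F\|_{L^\infty(Q_0)}\le C\sqrt n$ and every level contains at most $Cn$ rough cubes.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $0<\nu'<\min\{\nu,1\}$. The Bramble--Hilbert lemma (see \cite{DS} for fractional orders), the Sobolev embedding and scaling give
$$\|h-I_Qh\|_{L^\infty(Q)}+\ell^{\nu'}[h-I_Qh]_{C^{\nu'}(Q)}\le C\ell^\nu|h|_{H^\alpha(Q)}.$$
The squared Sobolev--Slobodeckij seminorm is superadditive over disjoint sets. Hence
\begin{equation}\label{eq:sumsq}
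\sum_{Q\in\cQ_j}e_Q(h)^2\le C\|h\|_\cH^2.
\end{equation}
The standard deviation of a linear combination of values of $F$ equals the norm of that functional on $\cH$. Thus the field $\ell^{-\nu}(F-I_QF)$, rescaled to the unit cube, has bounded variance, and its increments have standard deviation at most $C|y-y'|^{\nu'}$. Dudley's bound and Gaussian concentration \cite[Chapter 2]{GineNickl} yield, uniformly in $Q$,
\begin{equation}\label{eq:tail}
\Pi(e_Q(F)>C+y)\le e^{-cy^2},\quad y>0.
\end{equation}

In particular, $\Pi(e_Q(F)\le C')\ge\frac12$ for some $C'$. Also $\Pi(|F(x)|\le\ell^\nu)\ge c\ell^\nu$ at each node $x$. Lemma \ref{lem:gauss}(b), applied to these events, proves (a).

By \eqref{eq:tail} and a union bound, the set
$$\mathcal A=\big\{F:\|F\|_{L^\infty(Q_0)}\le C_*,\ e_Q(F)\le C_*\sqrt{1+j}\ \mbox{ for all }j\mbox{ and }Q\in\cQ_j\big\}$$
has probability at least $\frac12$ for large $C_*$. By Lemma \ref{lem:gauss}(c), with probability at least $1-e^{-n}$ we have $F\in\mathcal A+h$ for some $h$ with $\|h\|_\cH^2\le2n$. Then every rough cube satisfies $e_Q(h)>1$, and (b) follows from \eqref{eq:sumsq}.
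\end{proof}

Next we split independent components off the prior. Divide $\cQ_j$ into $2^d$ \emph{classes} according to the parities of the integer coordinates of the cubes.

\begin{lemma}\label{lem:split}
There is $c_0\in(0,1]$ such that, for each level $j$ and each class, the field $F\sim\Pi$ can be realized so that
$$F=\widetilde F+c_0\ell^\nu g_Q\quad\mbox{on every cube $Q$ of the class},$$
where $\widetilde F$ is continuous and the $g_Q$ are i.i.d.\ $N(0,1)$, independent of $\widetilde F$.
\end{lemma}
\begin{proof}
Let $\psi_Q$ be rescaled copies of one smooth bump, equal to one on $Q$ and supported in the interior of the concentric cube of side $2\ell$. Their supports are disjoint within a class. Interpolation between integer orders gives $\|\ell^\nu\sum_Qy_Q\psi_Q\|_\cH\le c_0^{-1}(\sum_Qy_Q^2)^{1/2}$. Hence every linear combination $\Lambda$ of point evaluations satisfies
$$\operatorname{Var}(\Lambda F)=\sup_{\|h\|_\cH\le1}(\Lambda h)^2\ge c_0^2\ell^{2\nu}\sum_Q(\Lambda\psi_Q)^2.$$
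So the covariance of $F$ minus that of $c_0\ell^\nu\sum_Qg_Q\psi_Q$ is positive semidefinite. Let $\widetilde F$ be an independent Gaussian field with this covariance. Its increments have smaller variance than those of $F$, so it has a continuous version.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

The proof has four steps. Step 1 bounds the prior mass near $D_0$ from below, Steps 2 and 3 bound the local entropy, and Step 4 balances the two bounds.

\medskip\noindent\underline{Step 1}. We approximate the ground truth from the RKHS. Let $S$, $\Gamma$ and $\varrho$ be associated with $D_0$ as in Definition \ref{def:class}, and put $s=2\cdot\one_S-1$. For $j\ge2$, let $\zeta_j$ be the convolution of $s\one_{\{\varrho\ge2\cdot2^{-j}\}}$ with a standard nonnegative mollifier of radius $2^{-j}$. Since $s$ is constant on every ball that misses $\Gamma$,
\begin{equation}\label{eq:zeta}
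0\le s\zeta_j\le1,\quad \zeta_j=0\mbox{ on }\{\varrho\le2^{-j}\},\quad \zeta_j=s\mbox{ on }\{\varrho\ge3\cdot2^{-j}\},\quad |\nabla^k\zeta_j|\le C_k2^{jk}.
\end{equation}

\begin{proposition}\label{prop:mass}
Let $0<\beta\le\bar\beta$. For all small $\varepsilon>0$, uniformly over $D_0\in\cD_\beta(A)$,
$$\Pi\big(F:D_F\sd D_0\subset\{\varrho\le\varepsilon^{1/\beta_1}\}\big)\ge\exp\big(-C\varepsilon^{-a}\log^2\tfrac1\varepsilon\big).$$
On this event $|D_F\sd D_0|\le C\varepsilon$, by \eqref{eq:tube}.
\end{proposition}
\begin{proof}
Let $t=2^{-J}$ be small. Starting from the unit cube, subdivide each cube of level $j<J$ whose distance to $\Gamma$ is at most $2^{-j}$. By \eqref{eq:tube}, at most $C2^{j(d-\beta_1)}$ cubes of level $j$ are subdivided, so the final partition has at most $Ct^{\beta_1-d}$ cubes. The cube containing $x$ has side at most $t+\varrho(x)$. Lemmas \ref{lem:local}(a) and \ref{lem:gauss}(b) give
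\begin{equation}\label{eq:ball}
\Pi(\mathcal B)\ge e^{-CJt^{\beta_1-d}},\quad\mbox{with }\mathcal B=\{F:|F|\le C_0(t+\varrho)^\nu\mbox{ on }Q_0\}.
\end{equation}

We now construct $F_*\in\cH$ that has the sign $s$ and exceeds this envelope outside a thin tube. Let $F_1=C_1\sum_{j=2}^J2^{-j\nu}\zeta_j$. If $\varrho(x)\ge3t$, then $3\cdot2^{-j}\le\varrho(x)<6\cdot2^{-j}$ for some $2\le j\le J$. Hence \eqref{eq:zeta} gives, for large $C_1$,
\begin{equation}\label{eq:F1}
sF_1\ge0\ \mbox{ on }Q_0,\qquad sF_1>C_0(t+\varrho)^\nu\ \mbox{ on }\{\varrho\ge3t\}.
\end{equation}
By \eqref{eq:tube} and \eqref{eq:zeta}, $\|\zeta_j\|_{H^k(Q_0)}\le C2^{j(k-\beta_1/2)}$ for integers $k\ge1$. By interpolation, this also holds for $k=\alpha>1$. Therefore
$$\|F_1\|_\cH\le C\sum_{j\le J}2^{j(d-\beta_1)/2}\le Ct^{(\beta_1-d)/2}.$$
If $\beta\le1$, we take $F_*=F_1$ and $r=3t$.

If $\beta>1$, the interface must be located to the finer accuracy $t^\beta$. Let $\phi_j$ be the mollification of $\phi$ at the scale $2^{-j}$, with a smooth compactly supported kernel that reproduces polynomials of degree $\lceil\beta\rceil$. Then $|\phi-\phi_j|\le C2^{-j\beta}$ and $|\nabla^k(\phi_j-\phi_{j-1})|\le C_k2^{j(k-\beta)}$. For a fixed $j_0\ge2$, we keep the $j$th detail only near $\Gamma$:
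$$\phi^t=\phi_{j_0}+\sum_{j_0<j\le J}(1-\zeta_j^2)(\phi_j-\phi_{j-1}).$$
The $j$th summand is supported in a set of measure $C2^{-j}$ in $Q_0$, so its $H^\alpha(Q_0)$ norm is at most $C2^{j(\alpha-\beta-1/2)}$. Since $\beta\le\alpha-\frac12$, we obtain the inverse estimate
\begin{equation}\label{eq:inverse}
\|\phi^t\|_\cH\le CJt^{\beta+\frac12-\alpha}.
\end{equation}
Since $\zeta_j(x)\ne0$ only if $2^{-j}<\varrho(x)$, the approximation error satisfies
$$|\phi-\phi^t|\le|\phi-\phi_J|+\sum_{j_0<j\le J}\zeta_j^2|\phi_j-\phi_{j-1}|\le Ct^\beta+C2^{-j_0(\beta-1)}\varrho.$$
By Lemma \ref{lem:geom}, $s\phi=|\phi|\ge c\varrho$. Fixing $j_0$ large, we get $s\phi^t\ge\frac c2\varrho-Ct^\beta$. Put $F_2=t^{\nu-\beta}\phi^t$ and $r=C_2t^\beta$. For large $C_2$, this bound and \eqref{eq:inverse} give
$$sF_2>C_0(4t)^\nu\ \mbox{ on }\{\varrho\ge r\},\qquad\|F_2\|_\cH\le CJt^{(1-d)/2}.$$
We take $F_*=F_1+F_2$.

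In both cases, in view of \eqref{eq:F1}, we have $sF_*>C_0(t+\varrho)^\nu$ on $\{\varrho\ge r\}$ and $\|F_*\|_\cH^2\le CJ^2t^{\beta_1-d}$. Hence $D_F\sd D_0\subset\{\varrho\le r\}$ for all $F\in F_*+\mathcal B$. By \eqref{eq:ball} and Lemma \ref{lem:gauss}(a), this event has probability at least $\exp(-CJ^2t^{\beta_1-d})$. Finally, take the largest dyadic $t$ for which $r\le\varepsilon^{1/\beta_1}$. Then $t\simeq\varepsilon^{1/\beta}$, and $t^{\beta_1-d}\simeq\varepsilon^{-a}$ by \eqref{eq:a}.
\end{proof}

\noindent\underline{Step 2}. An approximation of $F$ determines $D_F$ except where $F$ is nearly zero. We show that the cubes in which this happens on a large set are few, unless $D_F$ is far from $D_0$. The reason is that, in such a cube, a small change of $g_Q$ in one of the two directions misclassifies a large set.

\begin{lemma}\label{lem:flat}
Let $D_0\subset\cO$ be any Borel set, and let $J,K,n\ge1$ and $v>0$. Put $T=\sqrt{2dJ}$ and $\eta=c_0/(KT)$. Call $Q\in\cQ_j$ \emph{flat} if
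$$|\{x\in Q\cap\cO:|F(x)|\le\eta\ell^\nu\}|>v.$$
For each $j\le J$, with prior probability at least $1-2^de^{-n}$, the number of flat cubes of level $j$ is at most
$$C\Big(n+\frac{|D_F\sd D_0|}{Kv}\Big),$$
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Fix a class, use Lemma \ref{lem:split}, and condition on $\widetilde F$. For $Q$ in the class, let $\iota_Q$ be the indicator that $Q$ is flat, and let
$$B_Q=\min\Big\{1,\frac{|Q\cap(D_F\sd D_0)|}{Kv}\Big\}.$$
Both are functions of $g=g_Q$ alone. We claim that
\begin{equation}\label{eq:onecube}
\E\iota_Q\le8e^4\,\E B_Q+2e^{-T^2/2}.
\end{equation}

On $Q$ we have $F=c_0\ell^\nu(g-z)$, with $z=-\widetilde F/(c_0\ell^\nu)$. Let $m_+$ and $m_-$ be the images under $z$ of the Lebesgue measure on $(Q\cap\cO)\setminus D_0$ and on $Q\cap D_0$, respectively. Then
$$|Q\cap(D_F\sd D_0)|=m_+((-\infty,g))+m_-([g,\infty)).$$
Put $\tau=1/(KT)$ and $G_\pm=\{y\in[-T,T]:m_\pm([y-\tau,y+\tau])>\frac v2\}$. If $Q$ is flat, then $g\in G_+\cup G_-$ or $|g|>T$. By Fubini's theorem, for every $g$,
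$$\tfrac v2\,|G_+\cap(-\infty,g-\tau)|\le\int_{-\infty}^{g-\tau}m_+([y-\tau,y+\tau])\d y\le2\tau\,m_+((-\infty,g)).$$
Consequently,
$$B_Q\ge\tfrac T4\,\big|G_+\cap(g-\tau-T^{-1},g-\tau)\big|,$$
where we used that the right hand side is less than one. Let $\varphi$ be the standard normal density. It satisfies $\varphi(y+u)\ge e^{-4}\varphi(y)$ for $|y|\le T$ and $|u|\le2/T$. Since $\tau\le1/T$, we obtain
$$\E B_Q\ge\frac T4\int_{G_+}\int_{\tau}^{\tau+1/T}\varphi(y+u)\d u\d y\ge\frac{e^{-4}}4\,\mathbb P(g\in G_+).$$
The same bound holds for $G_-$ by reflection. This proves \eqref{eq:onecube}.

Let $\varsigma=1/(32e^4)$. Since $B_Q\in[0,1]$, we have $e^{\varsigma\iota_Q-B_Q}\le1+2\varsigma\iota_Q-\frac12B_Q$. Thus \eqref{eq:onecube} gives $\E e^{\varsigma\iota_Q-B_Q}\le1+e^{-dJ}$. The class has at most $2^{dJ}$ cubes, and the $g_Q$ are independent. Hence $\E\exp\big(\sum_Q(\varsigma\iota_Q-B_Q)\big)\le e$. By Markov's inequality, with probability at least $1-e^{-n}$,
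$$\varsigma\sum_Q\iota_Q\le n+1+\sum_QB_Q\le n+1+\frac{|D_F\sd D_0|}{Kv}.$$
It remains to integrate over $\widetilde F$ and to sum over the $2^d$ classes.
\end{proof}

\noindent\underline{Step 3}. We derive the local entropy bound. It requires no regularity of $D_0$, and it depends on the radius $\delta$ only logarithmically.

\begin{proposition}\label{prop:cover}
Let $D_0\subset\cO$ be any Borel set, and let $n,M\ge2$ and $0<\delta\le1$. Put
$$L=\log(nM/\delta)\quad\mbox{and}\quad R=CnL^2(ML^2)^\kappa,$$
where $C$ is large and depends only on the prior. There are a family $\mathcal E\subset\cD_1(R)$ with at most $e^R$ members, and an event $\mathcal N$ with $\Pi(\mathcal N)\le CLe^{-n}$, such that
$$F\notin\mathcal N,\ |D_F\sd D_0|\le\delta\quad\Longrightarrow\quad\min_{E\in\mathcal E}|D_F\sd E|\le\delta/M.$$
\end{proposition}
\begin{proof}
With a constant $C_3\ge1$ fixed below, let $J$ be the least integer with $2^J\ge C_3nM/\delta$, and put
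$$K=C_3JM\quad\mbox{and}\quad v=\delta/(Kn).$$
Then $J\simeq L$, and $2^{-dJ}\le2^{-J}/J\le v$. Let $\eta$ be as in Lemma \ref{lem:flat}, and let $i$ be the least positive integer with
\begin{equation}\label{eq:i}
2^{-i\nu}\big(C_*\sqrt{1+J+i}+1\big)\le\eta/2.
\end{equation}
Since $\eta^{-1}\le CML^{3/2}$, we have $i\le CL$ and $2^{i\nu}\le CML^2$. Let $\mathcal N$ be the union of the exceptional events in Lemma \ref{lem:local}(b) and in Lemma \ref{lem:flat} for $j\le J$.

Let $F\notin\mathcal N$ and $|D_F\sd D_0|\le\delta$. Starting from the unit cube, subdivide each cube of level $j<J$ that is flat or contains a rough cube of level $j+i$. Since $\delta/(Kv)=n$, at most $Cn$ cubes are subdivided on each level, with $C$ independent of $C_3$. We can therefore fix $C_3$ so that the final partition has at most $C_3nJ$ cubes. We define a set $S_E$ separately on each final cube $Q$.

If $Q$ has level $J$, put $S_E\cap Q=\emptyset$, and note that $|Q|\le v$. If $Q$ has level $j<J$, then it is not flat, and none of its subcubes $Q'$ of level $j+i$ is rough. By \eqref{eq:i}, $|F-I_{Q'}F|\le\frac\eta22^{-j\nu}$ on $Q'$. Rounding the nodal values to multiples of $c\eta2^{-J\nu}$, with $c$ small, gives a polynomial $p_{Q'}$ with $|F-p_{Q'}|\le\eta2^{-j\nu}$ on $Q'$. Put $S_E\cap Q'=\{x\in Q':p_{Q'}(x)>0\}$. In $Q\cap\cO$, the sets $D_F$ and $S_E$ can differ only where $|F|\le\eta2^{-j\nu}$, and this set has measure at most $v$. Hence $E=S_E\cap\cO$ satisfies
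$$|D_F\sd E|\le C_3nJv=\delta/M.$$

The set $E$ is described by at most $k=C_3nJ2^{id}\le CnL(ML^2)^\kappa$ pairs $(Q',p_{Q'})$. There are at most $e^{CL}$ possible pairs, because $J+i\le CL$ and $|F|\le C\sqrt n$. So at most $e^{CkL}\le e^R$ sets $E$ arise. Finally, $\partial S_E$ lies in the union of $Ck$ zero sets of nonzero polynomials of bounded degree, counting the faces of the cubes. By Wongkew's theorem \cite{Wongkew}, the $r$-neighbourhood of such a zero set meets $Q_0$ in measure at most $Cr$, with $C$ depending only on $d$ and the degree. Thus $E\in\cD_1(Ck)\subset\cD_1(R)$.
\end{proof}

\noindent\underline{Step 4}. With $\varepsilon_N$ from \eqref{eq:eps}, we have $N\varepsilon_N^{2\gamma}=\varepsilon_N^{-a}=N^\omega$. Apply Proposition \ref{prop:mass} with $\varepsilon=\varepsilon_N$, Condition \ref{cond:reg}, and Lemma \ref{lem:stat}(a) with $\xi=C\varepsilon_N^\gamma$. This shows that \eqref{eq:fubini} holds with
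\begin{equation}\label{eq:n0}
n_0=CN^\omega(\log N)^2\quad\mbox{and}\quad P_{D_0}(\Omega_N)\to1.
\end{equation}
Choose
$$n=3n_0,\qquad M=N^m(\log N)^{c_1},\qquad m=\frac{(\theta-\gamma)b+q\omega}{\gamma-q\kappa}\ge0,$$
with $c_1>0$. We apply Proposition \ref{prop:cover} to each of the $O(\log N)$ dyadic numbers $\delta\in(\delta_N,1]$. For all of them $L\simeq\log N$, so we may use one value $R\ge n$ with
$$R\simeq N^{\omega+\kappa m}(\log N)^{c_2},\quad c_2=4+2\kappa+c_1\kappa.$$
The definitions of $m$ and $b$ are equivalent to the identities
$$\gamma m=(\theta-\gamma)b+q(\omega+\kappa m)\quad\mbox{and}\quad1-2\theta b=(1+2q)(\omega+\kappa m).$$
Since $\gamma>q\kappa$, we can fix $c_1$ such that $\gamma c_1>qc_2$. Then we fix the exponent $c$ in $\delta_N$ such that
\begin{equation}\label{eq:c}
2\theta c>(1+2q)c_2.
\end{equation}
With these choices,
\begin{equation}\label{eq:balance}
\delta_N^{\gamma-\theta}M^{-\gamma}R^q\to0\quad\mbox{and}\quad N\delta_N^{2\theta}R^{-1-2q}\to\infty.
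\end{equation}

Let $F$ lie outside all the exceptional events $\mathcal N$, and suppose that $|D_F\sd D_0|>\delta_N$. Choose the dyadic $\delta$ with $\frac\delta2<|D_F\sd D_0|\le\delta$, and a set $E$ in the corresponding family with $|D_F\sd E|\le\delta/M$. For large $N$ we have $|E\sd D_0|\ge\frac\delta4$, and Conditions \ref{cond:reg} and \ref{cond:stab} give
$$d_\cG(D_F,E)\le c_L(\delta/M)^\gamma\quad\mbox{and}\quad d_\cG(E,D_0)\ge c_{\rm s}^{-1}R^{-q}(\delta/4)^\theta.$$
By \eqref{eq:balance}, for large $N$ we have $d_\cG(D_F,E)\le c_Ud_\cG(E,D_0)$ and $c_UNd_\cG(E,D_0)^2\ge2R$. Let $\Psi$ be the maximum of the tests in Lemma \ref{lem:stat}(b) over all sets $E$ that arise in this way. Then $\E_{D_0}\Psi\le C(\log N)e^{-R}\to0$, and \eqref{eq:fubini} gives
$$\E_{D_0}\big[\Pi(|D_F\sd D_0|>\delta_N\mid Z_N)(1-\Psi)\one_{\Omega_N}\big]\le e^{n_0}\big(C(\log N)^2e^{-n}+e^{-2R}\big)\le e^{-n_0}.$$
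By Markov's inequality, Definition \ref{def:rate} holds with the exponent $\omega$. All the constants are uniform in $D_0$. This proves Theorem \ref{thm:rate}.\qed

\subsection{Proof of Theorem \ref{thm:minimax}}\label{ssec:lower}

If $\theta=\gamma$ and $q=0$, then $b=\frac{1-\omega}{2\gamma}=\frac1{2\gamma+a}$. Moreover, $c_1>0$ can be arbitrarily small, so \eqref{eq:c} allows every $c>\frac{2+\kappa}\gamma$. This proves (i).

Part (ii) follows from the classical hypercube construction \cite{KT}. For small $t$, we construct $k\simeq t^{\beta_1-d}$ and sets $D_y\in\cD_\beta(A)$, $y\in\{0,1\}^k$, such that
\begin{equation}\label{eq:cube}
|D_y\sd D_{y'}|\simeq t^\beta k^{-1}\,\#\{i:y_i\ne y_i'\}.
\end{equation}
For $\beta\le1$, divide a cube in $\cO$ of side $\simeq t^{\beta/d}$ into $k$ cubes of side $t$, and let $D_y$ be the union of those with $y_i=1$. The $r$-neighbourhood of $\partial D_y$ has measure at most $Ckt^{d-1}r\le Cr^\beta$ for $r\le t$, and at most $C(t^\beta+r^d)\le Cr^\beta$ for $t\le r\le1$.

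For $\beta>1$, fix a ball in $\cO$ with centre $z$. In the concentric ball of half the radius, take $k$ points $x^i$ on the hyperplane $\{x_d=z_d\}$ that are $2t$-separated. Let $\psi\ge0$ be smooth, supported in the unit ball and equal to one near the origin. Put
$$D_y=\Big\{x\in\cO:\tanh(x_d-z_d)+t^\beta\sum_iy_i\psi\big((x-x^i)/t\big)>0\Big\}.$$
These sets belong to $\cD_\beta(A)$ for large $A$, and each bump adds the same volume $\simeq t^{\beta+d-1}$.

By \eqref{eq:cube} and the Varshamov--Gilbert bound, there are $2^{k/8}$ sets $D_y$ at mutual distance at least $ct^\beta$. The Kullback--Leibler divergence between any two of the laws is $\frac N{2\sigma^2}d_\cG(D_y,D_{y'})^2\le CNt^{2\gamma\beta}$. It is less than $k/100$ if $t^\beta$ is a small multiple of $\varepsilon_N$. Fano's inequality \cite[Theorem 2.5]{Tsybakov} gives (ii).\qed

\subsection{Proof of Theorem \ref{thm:sat}}

Following \cite{Castillo}, we bound the prior mass from above. After permuting the coordinates, a compact piece $\Gamma'$ of $\Gamma\cap\cO$ is a $C^1$ graph over a cube in $\R^{d-1}$. For some $r_0\in(0,1]$ and every $x\in\Gamma'$, the vertical segment of half-length $r_0$ centred at $x$ lies in $\cO$, with one half in $D_0$ and the other outside $D_0$. If $\|F\|_{C^1(Q_0)}\le B$, then $F$ keeps its sign within distance $|F(x)|/B\le1$ of $x$ along this segment. Integrating over the segments gives
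\begin{equation}\label{eq:trace}
|D_F\sd D_0|\ge cB^{-1}\int_{\Gamma'}|F|.
\end{equation}
Let $\ell=2^{-j}$ be small and $B=C\ell^{(1-d)/2}$. Since $\nu>1$, Fernique's theorem \cite[Chapter 2]{GineNickl} gives $\Pi(\|F\|_{C^1(Q_0)}>B)\le\exp(-\ell^{1-d})$.

At most $C\ell^{1-d}$ cubes of level $j$ meet $\Gamma'$, each in area at most $C\ell^{d-1}$. Hence some class contains $k\ge c\ell^{1-d}$ cubes $Q$ that meet $\Gamma'$ in area at least $c\ell^{d-1}$. By Lemma \ref{lem:split} and Jensen's inequality,
$$\int_{\Gamma'}|F|\ge c\ell^{d-1+\nu}\sum_Q|g_Q-z_Q|,$$
where the $z_Q$ depend only on $\widetilde F$. Since $\E\exp(-e^2|g_Q-z|)\le e^{-2}$ for all $z\in\R$, the sum exceeds $e^{-2}k$ with probability at least $1-e^{-k}$. Together with \eqref{eq:trace} and the identity $\nu+\frac{d-1}2=\beta$, this shows that $|D_F\sd D_0|>c\ell^\beta$ with probability at least $1-2\exp(-c\ell^{1-d})$. That is,
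$$\Pi(|D_F\sd D_0|\le\varepsilon)\le2\exp(-c\varepsilon^{-a})\quad\mbox{for small }\varepsilon.$$
For $\varepsilon=\varepsilon_N(\log N)^{-3/a}$, the right hand side is $2\exp(-cN^\omega(\log N)^3)$. The bound \eqref{eq:n0} did not use Condition \ref{cond:stab}, so the theorem follows from \eqref{eq:fubini} with $\Psi=0$.\qed

\section{Applications to geometric inverse problems}\label{sec:appl}

We now consider three examples. In Sections \ref{ssec:pat} and \ref{ssec:darcy}, the domain $\cO$ is smooth, $\mu$ is uniform on $\mathcal X=\cO$, and the coefficient is $f_D=\lambda+(\Lambda-\lambda)\one_D$, with known values $0<\lambda<\Lambda$.

\subsection{Quantitative photoacoustic tomography}\label{ssec:pat}

As in \cite{AKRT}, we recover an absorbing inclusion from the absorbed energy. For a smooth illumination $g>0$, let $\cG(D)=f_Du_D$, where
$$-\Delta u_D+f_Du_D=0\ \mbox{ in }\cO,\qquad u_D=g\ \mbox{ on }\partial\cO.$$
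The following two-sided estimate is of a well-known type, cf. \cite{BalUhlmann}.

\begin{lemma}
For all Borel sets $D,D'\subset\cO$, there holds $d_\cG(D,D')\simeq|D\sd D'|^{1/2}$.
\end{lemma}
\begin{proof}
By the maximum principle, $0<\min u_\cO\le u_D\le\max g$. The difference $w=u_D-u_{D'}\in H_0^1(\cO)$ solves both
$$-\Delta w+f_Dw=(f_{D'}-f_D)u_{D'}\quad\mbox{and}\quad\Delta w=\cG(D)-\cG(D').$$
Hence $\|w\|_{L^2(\cO)}\le C\min\{\|f_D-f_{D'}\|_{L^2(\cO)},\,d_\cG(D,D')\}$. Both inequalities now follow from the identity $\cG(D)-\cG(D')=(f_D-f_{D'})u_D+f_{D'}w$.
\end{proof}

Thus Theorem \ref{thm:minimax} applies with $\gamma=\frac12$. For every $0<\beta\le\bar\beta$, the posterior distribution contracts at the minimax rate \eqref{eq:half}, up to logarithms.

\subsection{X-ray tomography}

Let $d=2$, let $\mu$ be uniform on $\mathcal X=\mathbb S^1\times[-2,2]$, and let $\cG(D)=\mathcal R\one_D$, where $\mathcal Rh(\vartheta,y)$ is the integral of $h$ over the line $\{x\cdot\vartheta=y\}$. This map is smoothing, and Theorem \ref{thm:minimax} does not apply. However, the sign of $\one_{D_0}-\one_D$ is determined by $D_0$, so a single linear test can be combined with Proposition \ref{prop:mass}.

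\begin{theorem}\label{thm:ct}
Let $1<\beta\le\alpha-\frac12$. The posterior distribution contracts at the rate $N^{-\frac\beta{2\beta+1}}(\log N)^2$, uniformly over $\cD_\beta(A)$. For large $A$, the lower bound in Theorem \ref{thm:minimax}(ii) holds with $(N\log N)^{-\frac\beta{2\beta+1}}$ in place of $\varepsilon_N$.
\end{theorem}
\begin{proof}
We use three standard facts \cite[Chapter II]{Natterer}. The operator $\mathcal R^*\mathcal R$ is the convolution with $2|x|^{-1}$. For $\psi\in C_c^\infty(\R^2)$, there hold $\psi=\frac1{4\pi}\mathcal R^*|\partial_y|\mathcal R\psi$ and $\||\partial_y|\mathcal R\psi\|_{L^2}\le C\|\psi\|_{H^{1/2}(\R^2)}$.

If $D\sd D_0\subset V:=Q_0\cap\{\varrho\le\varepsilon\}$, then the positivity of $\mathcal R$ and Lemma \ref{lem:geom}, summed over dyadic annuli, give
\begin{equation}\label{eq:radon}
d_\cG(D,D_0)^2\le C\int_V\int_V\frac{\d x\d x'}{|x-x'|}\le C\varepsilon^2\log\tfrac1\varepsilon.
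\end{equation}
Take $\varepsilon=N^{-\beta/(2\beta+1)}$, so that $N\varepsilon^2=\varepsilon^{-a}$. By Proposition \ref{prop:mass} and Lemma \ref{lem:stat}(a), inequality \eqref{eq:fubini} holds with $n_0=CN\varepsilon^2(\log N)^2$ and $P_{D_0}(\Omega_N)\to1$.

Let $\delta=\varepsilon(\log N)^2$ and $\psi=\chi\zeta_j$. Here $\chi$ is a fixed smooth cutoff, equal to one on $Q_0$ and supported in $\{|x|<2\}$, and $2^{-j}\simeq\delta$ is chosen such that $|Q_0\cap\{\varrho\le3\cdot2^{-j}\}|\le\frac\delta2$. By \eqref{eq:zeta},
\begin{equation}\label{eq:signal}
\int(\one_{D_0}-\one_D)\psi\d x\ge|D\sd D_0|-\tfrac\delta2\quad\mbox{for every }D.
\end{equation}
Since $|\psi|\le C$, $\|\nabla\psi\|_{L^1}\le C$ and $\|\nabla\psi\|_{L^2}^2\le C/\delta$, we have $\|\psi(\cdot+z)-\psi\|_{L^2}^2\le C\min\{|z|^2/\delta,|z|,1\}$. Integrating against $|z|^{-3}$ gives $\|\psi\|_{H^{1/2}}^2\le C\log N$.

Let $\Phi$ be the constant multiple of $|\partial_y|\mathcal R\psi$ for which $\int\Phi\,\mathcal Rh\d\mu=\int h\psi\d x$ for all bounded $h$ supported in $Q_0$. Then $\|\Phi\|_{L^2(\mu)}^2\le C\log N$. Moreover, $|\partial_y|G(y)$ is a multiple of $\int(2G(y)-G(y+u)-G(y-u))u^{-2}\d u$. Since $|\mathcal R\psi|\le C$ and $|\partial_y^2\mathcal R\psi|\le C\delta^{-2}$, it follows that $|\Phi|\le C/\delta$. Under $P_D$, the statistic
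$$\Xi=\frac1N\sum_{i=1}^N\big(\cG(D_0)(X_i)-Y_i\big)\Phi(X_i)$$
has the left hand side of \eqref{eq:signal} as its mean. For $p\ge2$, the $p$th absolute moment of each summand is at most $p!\,C^p\delta^{2-p}\log N$. By Bernstein's inequality, the test $\Psi=\one\{\Xi>\delta/4\}$ of $D_0$ against $\{D:|D\sd D_0|>\delta\}$ has both errors at most
$$2\exp(-cN\delta^2/\log N)=2\exp(-cN\varepsilon^2(\log N)^3).$$
The contraction rate follows from \eqref{eq:fubini}.

For the lower bound, take the sets $D_y$ from Section \ref{ssec:lower}. They differ only within distance $Ct^\beta$ of a line. As in \eqref{eq:radon}, the divergences are at most $CNt^{2\beta}\log\frac1t$. This is less than $k/100\simeq1/t$ if $t$ is a small multiple of $(N\log N)^{-1/(2\beta+1)}$, and Fano's inequality applies again.
\end{proof}

\begin{remark}
For $\beta=2$ the rate is $N^{-2/5}$ up to logarithms. Cand\`es and Donoho \cite{CD} identified this rate for images with $C^2$ edges in the white noise model, and attained it, up to an arbitrarily small loss in the exponent, by curvelet shrinkage.
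\end{remark}

\subsection{Two-phase Darcy flow}\label{ssec:darcy}

Finally, we consider facies identification in groundwater flow, one of the motivating problems of \cite{ILS}. For $g\in L^\infty(\cO)$ with $\operatorname{ess\,inf}g>0$, let $\cG(D)=u_D$, where
$$-\nabla\cdot(f_D\nabla u_D)=g\ \mbox{ in }\cO,\qquad u_D=0\ \mbox{ on }\partial\cO.$$
The solutions are uniformly bounded by the weak maximum principle. By Meyers' theorem \cite{Meyers}, there is $p>2$, depending only on $\lambda$, $\Lambda$ and $\cO$, such that $\sup_D\|\nabla u_D\|_{L^p(\cO)}<\infty$.

\begin{lemma}
Condition \ref{cond:reg} holds with $\gamma=\frac12-\frac1p$. For $D_0\in\cD_\beta(A)$ with $\beta\ge1$, Condition \ref{cond:stab} holds with $\theta=\frac52$ and $q=2$.
\end{lemma}
\begin{proof}
The energy estimate and H\"older's inequality give
$$\|u_D-u_{D'}\|_{H^1(\cO)}\le C\|(f_D-f_{D'})\nabla u_{D'}\|_{L^2(\cO)}\le C|D\sd D'|^{\frac12-\frac1p}.$$
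Next, let $E\in\cD_1(R)$ and $w=u_E-u_{D_0}$, and tile $\R^d$ by cubes of side $r\le1$. Apart from a set of measure at most $CRr$, the set $E\sd D_0$ is a union of cubes $Q\subset\cO$ that meet neither interface. On such a cube, $f_E$ and $f_{D_0}$ are different constants, so $-\Delta w=(f_E^{-1}-f_{D_0}^{-1})g$ has a constant sign and modulus at least $c$. Testing with a nonnegative bump gives $r^d\le Cr^{\frac d2-2}\|w\|_{L^2(Q)}$, that is, $|Q|\le Cr^{-4}\|w\|_{L^2(Q)}^2$. Summing over $Q$ yields
$$|E\sd D_0|\le CRr+Cr^{-4}\|w\|_{L^2(\cO)}^2.$$
The choice $r=c|E\sd D_0|/R$, with $c$ small, completes the proof.
\end{proof}

If $\beta\ge5d/\gamma$ and $\alpha\ge\beta+\frac12$, then $\omega<\frac1{10}$ and $\kappa\le\frac\gamma4$, so \eqref{eq:adm} holds. By Theorem \ref{thm:rate}, the posterior distribution then contracts around every $D_0\in\cD_\beta(A)$ at an algebraic rate. The optimal rate and the case of rough interfaces remain open for this model.

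\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:geom}
Let $\phi$ be as in Definition \ref{def:class}(ii). Then $\Gamma=\{\phi=0\}$ and $|\phi|\ge c\varrho$. Moreover, $|\{\varrho\le r\}\cap B|\le Cr\,r_B^{d-1}$ for all $r>0$ and all balls $B$ of radius $r_B\le4d$. The constants depend only on $d$, $\beta$ and $A$.
\end{lemma}
\begin{proof}
Since $\beta>1$, there is $r_0>0$ such that $\nabla\phi$ oscillates by at most $\frac1{4A}$ on balls of radius $2r_0$. If $|\phi(x)|\le\frac1{2A}$, then $e=\nabla\phi(x)/|\nabla\phi(x)|$ satisfies $\partial_e\phi\ge\frac1{4A}$ on $B(x,2r_0)$. Hence $\phi$ changes sign at each of its zeros, and it has a zero within distance $4A|\phi(x)|$ of $x$ whenever $|\phi(x)|$ is small. This proves the first two claims.

For the last claim, it suffices to consider small $r$ and $r_B\le r_0$. We have $|\phi|\le Cr$ on $\{\varrho\le r\}$. If this set meets $B$ at a point $x$, then each line parallel to $e$ meets $\{\varrho\le r\}\cap B$ in a set of length at most $Cr$. Fubini's theorem concludes the proof.
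\end{proof}

\end{document}
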